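# Non-vanishing for adjoint classes without strict positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Păun proved that a pseudoeffective class $K_X+L$ is numerically effective when $L$ carries a Kähler current satisfying an integrability condition, and asked whether a semipositive current suffices. For rational classes we answer this positively in two cases: for arbitrary currents on non-uniruled manifolds, and for currents with generalised algebraic singularities on all projective manifolds. The main step extends generalised non-vanishing from nef to pseudoeffective divisors. We use the recent theorem that klt pairs have good minimal models.

## 1. Introduction

We work over $\mathbb C$. A divisor is *numerically effective* if it is numerically equivalent to an effective divisor.

Let $X$ be a projective manifold. Let $\Theta_L\in c_1(L)$ and $\Theta_{K_X+L}\in c_1(K_X+L)$ be closed positive currents whose local potentials satisfy
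$$e^{(1+\varepsilon_0)(\varphi_{K_X+L}-\varphi_L)}\in L^1_{\rm loc}\quad\text{for some }\varepsilon_0>0.\tag{$\star$}$$
Păun [Pa, Theorem 0.1] proved that $K_X+L$ is numerically effective if $\Theta_L$ is a Kähler current; see also [BCHM]. He wrote that the best result one could hope for would assume only $\Theta_L\ge0$.

Such a result requires rationality: an irrational boundary ray of the nef cone of an abelian surface is semipositive but not effective (cf. [HL]). So from now on $L$ is a $\mathbb Q$-line bundle.

**Previous results.** With a big boundary, the theory now extends to transcendental classes on Kähler spaces [HXi]. Without bigness, Lazić and Peternell [LP] obtained results under numerical or metric hypotheses. The strongest results I know are the following preprints of 2026.

* By [OA1, Theorem 1.1] and [OA2, Theorem 1.1]:

  **(GMM)** *Every projective klt $\mathbb Q$-pair $(X,B)$ with $K_X+B$ pseudoeffective has a good minimal model.*
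* If $(X,B)$ is klt, $K_X+B$ is pseudoeffective and $M$ is **nef**, then $K_X+B+M$ is numerically effective. It is numerically semiample when it is nef [OA3].
* If $X$ is smooth and $-K_X$ has a **smooth** semipositive metric, then $\kappa(-K_X)\ge0$ [OA4].

**New results.**

**Theorem A.** *Let $(X,B)$ be a projective klt $\mathbb Q$-pair with $K_X+B$ pseudoeffective. Then $K_X+B+P$ is numerically effective for every **pseudoeffective** $\mathbb Q$-Cartier divisor $P$.*

In particular, every rational point of the pseudoeffective cone of a klt Calabi–Yau pair is effective. Taking $B=0$ answers Păun's question on non-uniruled manifolds, with no integrability condition. Theorem A is not a formal consequence of the nef case, since $P$ is not known beforehand to have any birational Zariski decomposition.

Following [LP], a current has *generalised algebraic singularities* if its pullback to some resolution is the sum of an effective $\mathbb Q$-divisor and a positive current with zero Lelong numbers. Examples are smooth semipositive forms, currents with bounded potentials, and currents with logarithmic poles in the sense of [Pa].

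**Theorem B.** *Let $X$ be any projective manifold and $L$ a $\mathbb Q$-line bundle. Suppose that $(\star)$ holds and that $\Theta_L\ge0$ has generalised algebraic singularities. Then $K_X+L$ is numerically effective.*

Thus a pseudoeffective $K_X+L$ is numerically effective whenever $L$ is semipositive. The case $L=-2K_X$ gives the numerical form of [OA4], now assuming only zero Lelong numbers.

Theorem B contains the rational case of Păun's theorem, even with $\varepsilon_0=0$. Indeed, replacing a Kähler current $\Theta_L$ by $(1-\delta)\Theta_L+\delta\theta$, with $\theta\in c_1(L)$ smooth, restores $(\star)$. One then applies Demailly's approximation theorem.

**Scope.** The only result quoted from [OA1–OA4] in the proofs is (GMM), in dimensions at most $\dim X$. Theorem B for rationally connected $X$ does not use it. I do not settle Păun's question for currents with arbitrary singularities on uniruled manifolds.

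**Sources of the method.** The Frobenius comparison on a $\mathbb P^1$-bundle over $X\times X$ in §4 is adapted from [OA1, OA3]. In [OA3], the required jets come from the integrality of the degrees of a nef divisor on curves. Our substitute is Proposition 4, whose constant is uniform over all birational models. It uses ideas on successive minima from [EKL, HK, AI, Ba, FL]. Section 7 uses the twisted forms of [DPS, LP] (see also [OA4]), a threshold argument as in [HL], and flat direct images as in [CP].

## 2. Preliminaries

Varieties are normal and projective, and divisors have rational coefficients, unless stated otherwise. We write $D\preceq D'$ if $D'-D$ is pseudoeffective. A rational class represented by an effective $\mathbb R$-divisor is represented by an effective $\mathbb Q$-divisor. On klt varieties, numerical effectivity can be checked on a generically finite cover. An open set is *big* if its complement has codimension at least two.

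A *fibration* is a surjective morphism with connected fibres. The horizontal and vertical parts of a divisor $E$ are $E^h$ and $E^v$. By [AK], every fibration has an equidimensional toroidal birational model with smooth base, whose total space has quotient singularities. Nakayama's numerical dimension is denoted by $\kappa_\sigma$.

We use two standard consequences of (GMM). First, it holds over a projective base [HXu, Theorem 2.12]. Second, $K_X+B$ has $\kappa_\sigma=0$ on the very general fibre of its Iitaka fibration.

**Lemma 1.** *Let $f:X\to T$ be a fibration with $X$ $\mathbb Q$-factorial and very general fibre $F$.*

(a) *If $P$ is pseudoeffective and $\kappa_\sigma(P|_F)=0$, then $P\equiv N+V$. Here $V$ is a vertical pseudoeffective $\mathbb R$-divisor, and $N$ is the unique effective horizontal $\mathbb R$-divisor with $N|_F\equiv P|_F$.*

(b) *Suppose that $f$ is equidimensional and $T$ is smooth. For a vertical $\mathbb R$-divisor $V$, let $V_T$ be the largest $\mathbb R$-divisor with $f^*V_T\le V$. If $V$ is pseudoeffective, so is $V_T$.*

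(c) *In* (a), *$P+f^*A$ is numerically effective for every big $\mathbb Q$-Cartier divisor $A$ on $T$.*

*Proof.* (a) By [Le, §5], there are a smooth birational model $g:X'\to T'$ of $f$ and an $\mathbb R$-divisor $D$ on $T'$ such that $P_\sigma(P')\equiv P_\sigma(g^*D)$. Here $P'$ is the pullback of $P$, and $P_\sigma+N_\sigma$ is the divisorial Zariski decomposition. The divisor $N_\sigma(g^*D)$ is vertical. Take $N$ to be the pushforward of $N_\sigma(P')^h$. Uniqueness follows from $\kappa_\sigma(P|_F)=0$.

(b) On a resolution, choose a positive current $[V]+dd^cu$. The function $u$ is psh, hence constant, on general fibres. So $u=v\circ f$, with $v$ psh on a Zariski open subset of $T$. Over every prime divisor of $T$ lies a prime divisor that does not occur in $V-f^*V_T$. Near its general point, the pullback of $v+\log|s_{V_T}|^2$ is bounded above. Since $f$ is open, this weight extends as a psh weight in codimension one, and hence everywhere.

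(c) Apply (a) and (b) on an equidimensional model. ∎

**Lemma 2.** *Let $(X,B)$ be $\mathbb Q$-factorial klt, $f:X\to T$ a fibration and $P$ pseudoeffective. Suppose that, on a very general fibre $F$, we have $K_F+B|_F\sim_{\mathbb Q}0$ and $P|_F$ is numerically effective. Then $P+f^*A$ is numerically effective for some ample $A$.*

*Proof.* Spread out an effective representative of $P|_F$ over a generically finite cover of $T$, push it forward, and divide by the degree. This gives $G\ge0$ with $G|_F\equiv P|_F$.

Let $f':X'\to T'$ be an equidimensional model of the Iitaka fibration of $G$ over $T$. By (GMM) for $(F,(B+\delta G)|_F)$, the pullback $P'$ has $\kappa_\sigma=0$ on very general fibres of $f'$. Write $P'\equiv N+V$ as in Lemma 1(a).

For a small ample divisor $A'$ on $T'$, the divisor $P'-f'^*A'$ is pseudoeffective on $X'_t$ for very general $t\in T$. Lemma 1(a,b), applied to $X'_t\to T'_t$, shows that $V_{T'}-A'$ is pseudoeffective on $T'_t$. So $V_{T'}$ is big over $T$, and it becomes big after adding a sufficiently ample divisor from $T$. ∎

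We use slopes with respect to movable curve classes $\gamma$ on $\mathbb Q$-factorial varieties. Harder–Narasimhan filtrations exist, and $\mu_{\max}$ is additive under reflexive tensor products [GKP].

**Lemma 3.** *Let $X$ be smooth, $B$ a simple normal crossing (snc) divisor with coefficients in $[0,1]$, and $M$ nef. Suppose that $D=K_X+B+M$ is pseudoeffective. For each $k$ there is a constant $C$ such that $c_1(\mathcal S)\preceq CD$ for every subsheaf $\mathcal S\subset\Omega_X^{\otimes k}$.*

*Proof.* Suppose first that $M=0$. By [CaP, Theorem 1.3], on an adapted cover, quotients of tensor powers of the orbifold cotangent bundle have nonnegative degree on movable classes of $X$. That bundle contains the pullback of $\Omega_X$, and its determinant is the pullback of $K_X+B$. This gives the claim with $C=k(\dim X)^{k-1}$.

In general, add to $B$ a general representative of $M+\delta A$, with $A$ ample, and let $\delta\to0$. ∎

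## 3. A uniform estimate for successive minima

Let $Q$ be a big divisor on a variety $Y$ of dimension $d$, and let $x$ be a very general point. Let $B_t(x)$ be the intersection of the supports of all effective $\Gamma\sim_{\mathbb Q}Q$ with $\operatorname{mult}_x\Gamma>t$. Put
$$\epsilon_i(Q)=\inf\{t:\operatorname{codim}_xB_t(x)<i\}.$$
Thus $\epsilon_1\ge\dots\ge\epsilon_d$. We use the following facts from [AI].

* The number $\epsilon_1$ is the supremum of the multiplicities $\operatorname{mult}_x\Gamma$, so $\operatorname{vol}(Q)\le\epsilon_1^d$.
* The number $\epsilon_d$ is the asymptotic order of jet separation at $x$.
* We have $\prod\epsilon_i\le\operatorname{vol}(Q)\le d!\prod\epsilon_i$.
* (Differentiation lemma, after [EKL].) For every component $V$ of $B_t(x)$ through $x$ and every effective $\Gamma\sim_{\mathbb Q}Q$,
$$\operatorname{mult}_V\Gamma\ge\operatorname{mult}_x\Gamma-t.\tag{1}$$

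Moreover, *initial forms at $x$ of sections of $mQ$ are closed under partial differentiation*. Indeed, a section of order $j$ at $x$ belongs to a family of sections $s_u$ of order at least $j$ at the moving point $u$. Differentiating in $u$ gives the claim.

**Proposition 4.** *For every $d$ there is $c(d)>0$ with the following property. Let $Y$ be $\mathbb Q$-factorial and canonical of dimension $d$, with $K_Y+\Delta\sim_{\mathbb Q}0$ for some log canonical pair $(Y,\Delta)$. Let $Q$ be nef and big, and let $D$ be a pseudoeffective integral Weil divisor. Suppose that*
$$0<\lambda\le\epsilon_1(Q),\qquad \lambda D\preceq Q,\qquad \epsilon_d(Q)<c(d)\lambda.$$
*Then there is a rational fibration $g:Y\dashrightarrow T$ whose very general fibre has closure $V$ of dimension $k$, with $0<k<d$, such that:*

(i) *$Q^k\cdot V\le\lambda^k$;*

(ii) *if $V$ is not uniruled, then $D+G$ is not big, where $G$ is the strict transform of a general very ample divisor on $T$.*

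*Proof.* Let $\Lambda$ be a large constant depending only on $d$, and put $c(d)=(2\Lambda)^{-d}$. For $t=\lambda(2\Lambda)^{-i}$ with $1\le i\le d$, the intervals $[t,\Lambda t]$ are disjoint and lie in $(\epsilon_d,\epsilon_1)$. One of them contains no $\epsilon_j$. So, for some $t$ and some $0<r<d$,
$$\epsilon_{r+1}<t<\Lambda t<\epsilon_r,\qquad \Lambda t\le\lambda.$$
Put $k=d-r$.

*Step 1: the fibration.* Let $V$ be a $k$-dimensional component of $B_t(x)$ through $x$. It is also a component of $B_{2t}(x)$. A very general point $y\in V$ is very general in $Y$, and (1) gives $B_t(y)\subset B_{2t}(x)$. Near $y$ the latter set equals $V$. Since $\dim_yB_t(y)=k$, the variety $V$ is the unique component of $B_t(y)$ through $y$.

Sending a very general point to this unique component therefore defines a rational map to the Chow variety. Its very general fibres have the varieties $V$ as closures. This is $g$.

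*Step 2: the degree of $V$.* Choose successively effective divisors $\Gamma_1,\dots,\Gamma_r\sim_{\mathbb Q}Q$ that meet properly at $x$ and satisfy $\operatorname{mult}_x\Gamma_i>\frac34\epsilon_i$. By (1), $\operatorname{mult}_V\Gamma_i\ge\epsilon_i/2$. Intersect them, discarding at each stage the components that miss $x$. Since $Q$ is nef,
$$\prod_{i\le r}(\epsilon_i/2)\;Q^k\cdot V\le Q^d\le d!\prod_i\epsilon_i.$$
Hence
$$Q^k\cdot V\le2^dd!\,t^k.\tag{2}$$
This proves (i).

*Step 3: the normal sheaf.* Let $\mathcal N^*\subset\Omega_Y^{[1]}$ be the saturated conormal sheaf of the fibres. Let $\mathcal Q$ be the quotient, and put $N=-c_1(\mathcal N^*)$. We claim that
$$N\preceq\frac{C_1}{\Lambda t}\,Q,\qquad C_1=2^{d+4}d\cdot d!.\tag{3}$$

Fix a movable class $\gamma$. By Lemma 3 on a log resolution, all subsheaves of $\Omega^{[1]}_Y$ have nonpositive degree. In particular, $\nu=N\cdot\gamma\ge0$. Let $\mathcal G=\mathcal N^*/\mathcal K$ be the last Harder–Narasimhan quotient of $\mathcal N^*$. Then
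$$\mu_{\max}(\mathcal K)\le0,\qquad\mu_{\max}(\mathcal G)\le-\nu/d,\qquad\mu_{\max}(\mathcal Q)\le\nu.$$

At a very general $x$, choose coordinates $z_1,\dots,z_d$ whose differentials are adapted to $\mathcal K\subset\mathcal N^*\subset\Omega_Y^{[1]}$. A monomial has degrees $(a,b,e)$ in the variables belonging to $\mathcal K,\mathcal G,\mathcal Q$. From the initial form of a section, select the monomial that maximises $(e,b)$ lexicographically, breaking ties by a monomial order. Let $I_m\subset\mathbb N^d$ be the set of exponents obtained from $H^0(mQ)$.

We have $\#I_m=h^0(mQ)$ and $I_m+I_{m'}\subset I_{m+m'}$. By differentiation, $I_m$ is stable under decreasing any coordinate. Put
$$w_i=\sup\{\alpha_i/m:\alpha\in I_m,\ m\text{ divisible}\}.$$
This supremum can be computed using pure powers of $z_i$.

If $i>r$, a section with selected monomial $z_i^j$ does not vanish on $V$. Hence $w_i\le t$ for $i>r$.

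Forms whose selected monomials are powers of $i$ distinct variables cut out a cone of codimension $i$. So the $i$-th largest of the $w_j$ is at most $\epsilon_i$. Since
$$\prod\epsilon_j\le\operatorname{vol}(Q)\le d!\prod w_j,$$
it is also at least $\epsilon_i/d!$. For $\Lambda>d!$, it follows that $w_1,\dots,w_r\ge\Lambda t/d!$.

The variable $z_r$ belongs to $\mathcal G$. For large divisible $m$, translate $I_{m/2}$ by one of its elements with $\alpha_r\ge mw_r/4$. This shows that a proportion at least $2^{-d-1}$ of $I_m$ has $b\ge mw_r/4$. So the average of $b$ over $I_m$ is at least $2^{-d-3}m\Lambda t/d!$. On the other hand, $e\le dtm$ on $I_m$.

Now filter the trivial sheaf $H^0(mQ)\otimes\mathcal O_Y$ by the kernels of the jet maps, and refine the filtration by $(e,b)$. On a big open set, the graded pieces embed in
$$\operatorname{Sym}^a\mathcal K\otimes\operatorname{Sym}^b\mathcal G\otimes\operatorname{Sym}^e\mathcal Q\otimes\mathcal O(mQ).$$
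Their ranks count the elements of $I_m$ of type $(a,b,e)$, and their degrees add up to zero. Therefore
$$0\le Q\cdot\gamma-\frac{2^{-d-3}\Lambda t}{d\cdot d!}\,\nu+dt\,\nu.$$
For large $\Lambda$ this gives $\nu\le C_1(Q\cdot\gamma)/(\Lambda t)$. Since $\gamma$ is arbitrary, (3) follows.

*Step 4: proof of* (ii). The foliation $\mathcal F$ defined by $g$ has $K_{\mathcal F}=K_Y+N$. By [ACSS, Theorem 3.10] (see also [CHLX]), there is a birational morphism $\pi:Y'\to Y$, with $Y'$ $\mathbb Q$-factorial, such that the induced foliation $\mathcal F'$ is defined by a morphism and
$$K_{\mathcal F'}+E\le\pi^*K_{\mathcal F}.$$
Here $E$ is the sum of the horizontal exceptional prime divisors.

Let $W\subset Y'$ be a very general fibre. Since $-K_Y$ is pseudoeffective and $Y$ is canonical, we obtain, respectively,
$$K_W+E|_W\preceq\pi^*N|_W,\qquad E|_W\preceq\pi^*N|_W.\tag{4}$$

Suppose that $V$ is not uniruled and $D+G$ is big. The divisor $\pi^*G|_W$ is supported on $E|_W$, so $L=(\pi^*D+E)|_W$ is big. Its fractional part is supported on $E|_W$. On a resolution $\rho:\widetilde W\to W$, put
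$$J=K_{\widetilde W}+\lceil\rho^*L\rceil.$$
Then $J$ is big and integral, $J-K_{\widetilde W}$ is pseudoeffective, and $K_{\widetilde W}$ is pseudoeffective by [BDPP]. Under these hypotheses, [Bi, Theorem 1.3] says that $|mJ|$ is birational for some $m$ depending only on the dimension. So $\operatorname{vol}(J)\ge v(d)>0$.

However, (3) and (4) give
$$\rho_*J\le K_W+(2E+\pi^*D)|_W\preceq\frac{2C_1+1}{\Lambda t}\,\pi^*Q|_W.$$
By (2), $\operatorname{vol}(J)\le2^dd!\,((2C_1+1)/\Lambda)^k$. This is a contradiction for large $\Lambda$. ∎

## 4. A bigness criterion

**Proposition 5.** *Let $X$ be $\mathbb Q$-factorial and canonical of dimension $n>0$, with $K_X\sim0$ and $H^1(X,\mathcal O_X)=0$. Let $P$ be a pseudoeffective Cartier divisor. Assume:*

(H) *$P+G$ is big whenever $G\ge0$ and either $\kappa(G)>0$ or $P+G$ is numerically effective.*

*Then $P$ is big.*

*Proof.* Suppose not. Put
$$d=2n+1,\qquad\lambda=(d+2)/c(d),\qquad\eta=c(n)/64.$$
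Fix an integer $\ell$ with $\ell\eta^{k-1}>\lambda^k$ for $1\le k\le d$.

*Step 1: a small polarisation.* Let $A$ be ample, and put $H_t=P+tA$ for rational $t>0$. By [BCHM], $H_t$ becomes nef on a $\mathbb Q$-factorial minimal model. This model is canonical with trivial canonical class, so it is not uniruled.

Apply Proposition 4 there, with $D$ the transform of $P$. By (H), conclusion (ii) is impossible. Hence
$$\epsilon_n(H_t)\ge c(n)\min\{1,\epsilon_1(H_t)\}.$$
Since $\operatorname{vol}(H_t)\to0$, it follows that $\epsilon_1(H_t)\to0$. We can therefore choose a rational multiple $H=rH_t$ with
$$r\ge2\ell,\qquad \tfrac1{16}<\epsilon_1(H)<\tfrac18,\qquad\epsilon_n(H)\ge4\eta.\tag{5}$$
In particular, $\operatorname{vol}(H)<8^{-n}$.

*Step 2: jets over $X\times X$.* Let
$$\varpi:Z=\mathbb P\bigl(\mathcal O\oplus\mathcal O(P\boxtimes(-P))\bigr)\to X\times X,$$
and let $S=S_0+S_\infty$ be the sum of the two natural sections. Since $H^1(X,\mathcal O_X)=0$, we have $\operatorname{Cl}(X\times X)=\operatorname{Cl}(X)^2$. So $Z$ is $\mathbb Q$-factorial. The pair $(Z,S)$ is plt, and $K_Z+S\sim0$.

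Put $Q=\varpi^*(H\boxtimes H)+\ell S$. With $\zeta$ the fibre coordinate,
$$H^0(mQ)=\bigoplus_{|a|\le\ell m}H^0(mH+aP)\otimes H^0(mH-aP)\,\zeta^a.\tag{6}$$

The divisors $H\pm\ell P$ and $H\pm(\ell+1)P$ are big. Hence neither $S_0$ nor $S_\infty$ lies in the stable base locus of $Q$ or of $Q+S$. Choose an effective $\Gamma\sim_{\mathbb Q}Q+S$ containing neither section. For small $\delta>0$, the pair $(Z,(1-\delta)S+\delta\Gamma)$ is klt, with big log canonical divisor $\delta Q$.

Let $Y$ be its minimal model [BCHM]. The two sections are not contracted. Every other divisor has positive integral log discrepancy for $(Z,S)$, and hence for the crepant pair $(Y,S_Y)$. So $Y$ is canonical.

For large divisible $m$, all the divisors $\frac m2H\pm aP$ with $|a|\le\ell m$ have sections. Indeed, each is a pseudoeffective Cartier divisor plus a large multiple of $A$. Also, $|\frac m2(H\boxtimes H)|$ separates $\lceil\eta m\rceil$-jets at very general points.

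Let $\overline V\subset X\times X$ have dimension $k-1$ and pass through a very general point. Each summand of (6) restricts on $\varpi^{-1}(\overline V)$ to a space of dimension at least $(\eta m)^{k-1}/(k-1)!$. So the transform $V\subset Y$ of $\varpi^{-1}(\overline V)$ satisfies
$$Q_Y^k\cdot V\ge\ell\eta^{k-1}>\lambda^k.\tag{7}$$
Taking $k=d$ gives $\epsilon_1(Q)>\lambda$.

We claim that
$$\epsilon_d(Q)\ge d+2.\tag{8}$$
Otherwise, apply Proposition 4 with $D=0$. By (7), the resulting very general fibre is generically finite over its image in $X\times X$, so it is not uniruled. Conclusion (ii) then gives a non-big divisor $G$ on $Z$ such that $|G|$ has no fixed component and $G$ has degree $e>0$ on the fibres of $\varpi$. After passing to a multiple,
$$H^0(G)=\bigoplus_{a=0}^eH^0(G_1+aP)\otimes H^0(G_2-aP)\,\zeta^a$$
for Cartier divisors $G_1,G_2$ on $X$. Both extreme summands are nonzero, since neither section is a fixed component. By (H), $G_1+eP$ and $G_2$ are big. Hence
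$$G\sim_{\mathbb Q}\tfrac e2S+\varpi^*\bigl((G_1+\tfrac e2P)\boxtimes(G_2-\tfrac e2P)\bigr)$$
is big. This contradiction proves (8).

*Step 3: fixing finitely many data.* Let $(X_H,H')$ be the ample model of $H$, and let $\widetilde X$ be a common resolution of $X$ and $X_H$. We keep the names $P,H,H'$ for the pullbacks. The divisor $K=K_{\widetilde X}$ is effective and exceptional over $X$. We fix three sets of data.

(α) By (8), there is an $m$ for which the sections (6) separate $(d+1)m$-jets at a very general point. Write this point as $(x,y,\zeta=1)$.

(β) Let $E_x$ be the exceptional divisor of the blowup of $\widetilde X$ at $x$. Since $\epsilon_1(2H+K)=2\epsilon_1(H)<\frac14$, the divisor $2H+K-\frac12E_x$ is not pseudoeffective. By [BDPP], on a further smooth model there is a complete intersection $\gamma$ of ample divisors with
$$(2H+K-\tfrac12E_x)\cdot\gamma<0.\tag{9}$$

(γ) For large divisible $b$, general members of $|bH'|$ cut out a flag of smooth irreducible subvarieties of $\widetilde X$, ending in a curve $C$. This curve misses the exceptional locus over $X_H$. So
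$$K\cdot C=0,\qquad h:=H\cdot C=H'\cdot C=b^{n-1}\operatorname{vol}(H).$$
Since $X_H$ is not uniruled, $\Omega_{\widetilde X}|_C$ is nef by Miyaoka's theorem [Mi]. So its $\mathbb Q$-twist by $\frac1nH$ is ample.

Spread these data out over a finitely generated $\mathbb Z$-algebra. Pass to a geometric fibre of large characteristic $p$. Jet separation, intersection numbers and ampleness are preserved.

*Step 4: Frobenius.* Put $L=\lfloor p/m\rfloor mH$ and $\mathcal V=\mathrm{Fr}_*\mathcal O(L)$, a bundle of rank $p^n$ on $\widetilde X$. The powers of the ideal of the diagonal filter $\mathrm{Fr}^*\mathcal V$. The quotients are $\mathcal T^i\otimes\mathcal O(L)$ for $0\le i\le n(p-1)$, where $\bigoplus\mathcal T^i$ is $\operatorname{Sym}\Omega_{\widetilde X}$ modulo $p$-th powers. Multiplication gives perfect pairings
$$\mathcal T^i\otimes\mathcal T^{n(p-1)-i}\to\mathcal O((p-1)K).$$
In particular,
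$$c_1(\mathcal V)\equiv p^{n-1}\bigl(L+\tfrac{p-1}2K\bigr).\tag{10}$$

Tensor products of nef bundles are nef in every characteristic. So (γ) gives $\mu_{\min}(\mathcal T^i|_C)\ge-ph$, and duality gives $\mu_{\max}(\mathcal T^i|_C)\le ph$. Thus $\mathcal E=\mathcal T^i\otimes\mathcal O(2L)$ has $\mu_{\max}(\mathcal E|_C)\le3ph$. Restricting successively along the flag, we get
$$h^0(\mathcal E)\le\sum_{\alpha\in\mathbb N^{n-1}}h^0\bigl(C,\mathcal E(-|\alpha|bH')\bigr)\le\operatorname{rk}\mathcal E\cdot(3p/b+1)^{n-1}(3ph+1).$$
Since $\mathcal V\otimes\mathcal V=\mathrm{Fr}_*(\mathcal O(L)\otimes\mathrm{Fr}^*\mathcal V)$, it follows that
$$h^0(\mathcal V\otimes\mathcal V)\le\bigl(3^n\operatorname{vol}(H)+o(1)\bigr)p^{2n}<\tfrac12p^{2n}.\tag{11}$$

On the other hand, products of $\lfloor p/m\rfloor$ sections from (α) separate $dp$-jets for large $p$. They therefore span
$$\mathcal O_x/\mathfrak m_x^{[p]}\otimes\mathcal O_y/\mathfrak m_y^{[p]}\otimes\overline{\mathbb F}_p[\zeta]/(\zeta^p-1).$$
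Take the coefficient of $\zeta^0$, and use $H^0(L+pjP)=H^0(\mathcal V(jP))$. We obtain sections
$$\sigma_i\in H^0(\mathcal V(j_iP)),\qquad\tau_i\in H^0(\mathcal V(-j_iP)),\qquad|j_i|\le\ell,\quad 1\le i\le p^{2n},$$
such that the vectors $\sigma_i(x)\otimes\tau_i(y)$ form a basis of $\mathcal V|_x\otimes\mathcal V|_y$.

Keep $x$ fixed and let the second point vary. The wedge of the sections $\sigma_i(x)\otimes\tau_i$ is a nonzero section of $p^nc_1(\mathcal V)-\sum j_iP$.

Each $\sigma_i\otimes\tau_i$ is a global section of $\mathcal V\otimes\mathcal V$. By (11), the vectors $\sigma_i(x)\otimes\tau_i(x)$ span a space of dimension less than $\frac12p^{2n}$. Hence the wedge vanishes at $x$ to order at least $\frac12p^{2n}$. Intersecting with $\gamma$ and using (10), we find $j$ with $|j|\le\ell$ and
$$0\le\Bigl(\tfrac1pL+\tfrac{p-1}{2p}K-jP-\tfrac12E_x\Bigr)\cdot\gamma\le(2H+K-\tfrac12E_x)\cdot\gamma.$$
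The second inequality holds because $K$, $P$ and $H-\ell P$ are pseudoeffective in characteristic zero. This contradicts (9). ∎

## 5. Proof of Theorem A

We first treat Calabi–Yau pairs, meaning $K_X+B\sim_{\mathbb Q}0$, by induction on $n=\dim X$. We may assume that $X$ is $\mathbb Q$-factorial.

**Lemma 6.** *Assume the Calabi–Yau case in dimensions less than $n$. Let $P$ be pseudoeffective on an $n$-dimensional $\mathbb Q$-factorial klt Calabi–Yau pair. Suppose that $G\ge0$, that $P+G$ is not big, and that either $\kappa(G)>0$ or $P+G$ is numerically effective. Then $P$ is numerically effective.*

*Proof.* For $N\ge0$, take a good minimal model of $(X,B+\delta N)$ and extract the contracted divisors again [BCHM, Corollary 1.4.3]. This gives a small $\mathbb Q$-factorial modification of $X$ on which the Iitaka fibration $f:X\to T$ of $N$ is a morphism. Such modifications do not affect the statement.

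If $\kappa(G)>0$, take $N=G$. Induction and Lemma 2 show that $P+cG$ is numerically effective for large $c$. This divisor is not big, so we are reduced to the second alternative.

Suppose then that $P+G\equiv G'\ge0$, and take $N=G+G'$. We have $\dim T<n$. Since $P\preceq N$, we also have $\kappa_\sigma(P|_F)=0$ on very general fibres. By Lemma 1(c), $P+f^*A\equiv G''\ge0$ for an ample $A$.

Let $X'$ be a good minimal model of $(X,B+\delta G'')$ over $T$, with relative Iitaka fibration $f':X'\to T'$. Then $\dim T'<n$, and the transform of $P$ satisfies $P'\equiv f'^*P_{T'}$ with $P_{T'}$ pseudoeffective and $\mathbb Q$-Cartier. By [Am, Theorem 0.2], $T'$ underlies a klt Calabi–Yau pair. So $P'$ is numerically effective by induction. On a common resolution, $P$ is numerically $P'$ plus an effective divisor. ∎

**The case $K_X\sim0$, $B=0$.** Here $X$ is canonical. If $H^1(X,\mathcal O_X)\ne0$, repeated use of [Ka, Theorem 8.3] gives an étale cover $F\times A$. Here $A$ is an abelian variety of positive dimension, and $F$ is canonical with $K_F\sim0$ and $H^1(F,\mathcal O_F)=0$. The pullback of $P$ is $P_F\boxtimes P_A$, with both factors pseudoeffective. The first is numerically effective by induction. The second is a rational nef class on an abelian variety, so it is numerically effective too.

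Suppose that $H^1(X,\mathcal O_X)=0$, and scale $P$ to be Cartier. If $P$ were not numerically effective, Lemma 6 would give (H). Proposition 5 would then make $P$ big, a contradiction.

**Arbitrary Calabi–Yau pairs.** If $B=0$, pass to the index-one cover. If $P+B$ is big, apply the non-vanishing theorem for big boundaries [BCHM] to
$$\delta P\sim_{\mathbb Q}K_X+(1-\delta)B+\delta(P+B).$$

Suppose that $P+B$ is not big. If $\kappa(B)>0$, Lemma 6 applies. If $\kappa(B)=0$, a good minimal model $X_0$ of $(X,(1+\delta)B)$ contracts exactly the components of $B$, and $K_{X_0}\sim_{\mathbb Q}0$. The transform of $P$ on $X_0$ is numerically effective by the case $B=0$. So $P+cB$ is numerically effective for large $c$, and Lemma 6 applies again. This completes the induction.

**The general case.** Apply Lemma 2 to the Iitaka fibration of a good minimal model of $(X,B)$; its fibres are Calabi–Yau pairs. Every contracted divisor occurs in the fixed part of $K_X+B$. Returning to $X$, we obtain
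$$P+c(K_X+B)\equiv G\ge0\qquad\text{for large }c.$$

Put $D=K_X+B+P$ and $D_1=K_X+B+\delta G$, where $(X,B+\delta G)$ is klt. For small $\epsilon>0$,
$$\epsilon D_1\preceq D\preceq\epsilon^{-1}D_1.$$
On a resolution, let $f$ be the Iitaka fibration of $D_1$. By (GMM), $\kappa_\sigma(D_1|_F)=0$ on its very general fibre, and $f^*A\preceq D_1$ for some ample $A$. Lemma 1(c), applied to $D-\epsilon f^*A$, shows that $D$ is numerically effective. ∎

## 6. Descent of metrics with zero Lelong numbers

A *triple* $(X,B,M)$ consists of a projective manifold $X$, an snc divisor $B$ with coefficients in $[0,1)$, and a divisor $M$ with a psh weight $\varphi_M$ whose Lelong numbers all vanish. Its *adjoint* is $D=K_X+B+M$. The divisor $M$ is nef.

By Skoda's theorem, the condition on $\varphi_M$ means that $e^{-k\varphi_M}$ is locally integrable for all $k$. By Fubini's theorem it passes to almost every fibre of a fibration. It is also preserved by birational pullback [Fa].

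On a log resolution $\pi:X'\to X$, write $K_{X'}+B'=\pi^*(K_X+B)+R$, with $B',R\ge0$ having no common component. We call the triple $(X',B',\pi^*M)$ a *modification*. Its adjoint is $\pi^*D+R$, with $R$ exceptional. So modifications do not affect sections, bigness or numerical effectivity.

We use the following form of [BP, Theorem 0.1].

**(BP)** Let $f:X\to Z$ be a fibration of projective manifolds, and let $L$ have a psh weight $\varphi$. Suppose that almost every fibre carries a nonzero section $u$ of $m(K_F+L|_F)$ with $\int_F|u|^{2/m}e^{-\varphi}<\infty$. Then the fibrewise $m$-Bergman kernel extends to a psh weight on $K_{X/Z}+L$.

Suppose in addition that $K_X+L\sim_{\mathbb Q}E$, with $E^h\ge0$ and $\kappa(E|_F)=0$. Then this weight is
$$\log|s_E|^2+\phi\circ f,\qquad\text{where}\quad e^{-\phi}|dz|^2=f_*\bigl(|s_E|^2e^{-\varphi}\bigr).\tag{12}$$
Here $s_E$ is the multivalued section with divisor $E$.

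**Lemma 7.** *Let $(X,B,M)$ be a triple and $f:X\to Z$ a fibration. Suppose that $D\sim_{\mathbb Q}E$, where $E^h\ge0$, $E^v$ is pseudoeffective, and $\kappa(E|_F)=0$ on a very general fibre. Then a birational model of $Z$ carries a triple with pseudoeffective adjoint $D_Z$, such that $D$ is numerically effective if $D_Z$ is.*

*Proof.* By [AK], we may pass to an equidimensional toroidal model $f:(X,\Sigma_X)\to(Z,\Sigma)$, with $Z$ smooth and with $B$ and $E$ supported in $\Sigma_X$. Here $B$ and $E$ are transformed as in a modification, and analytic arguments take place on a resolution. The hypotheses are preserved.

Let $D_Z$ be the largest divisor with $f^*D_Z\le E$. It is supported in $\Sigma$, and it is pseudoeffective by Lemma 1(b). If $D_Z$ is numerically effective, so is $D$. It remains to express $D_Z$ as the adjoint of a triple.

Put $E_0=E-f^*D_Z\ge0$ and $\Delta=B-E_0$. Apply (12) with $\varphi=\log|s_B|^2+\varphi_M$, and put $\phi_Z=\phi+\log|s_{D_Z}|^2$. This is a weight on $D_Z-K_Z$, and $\log|s_{E_0}|^2+\phi_Z\circ f$ is psh. Over each prime divisor of $Z$ lies a component not in $E_0$. So $\phi_Z$ is psh, as in the proof of Lemma 1(b).

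Let $\Theta$ be a divisor on an open subset of $Z$. The weight $\varphi_M$ is locally bounded above, and $e^{-\varphi_M}$ lies in every $L^k_{\rm loc}$. Fubini's theorem and Hölder's inequality therefore give
$$e^{-\phi_Z}|s_\Theta|^{-2}\in L^1_{\rm loc}\iff(X,\Delta+f^*\Theta)\text{ is sub-klt over that open set}.\tag{13}$$

Let $b_\Gamma\ge0$ be the generic Lelong number of $\phi_Z$ along a prime divisor $\Gamma$. By (13) and Skoda's theorem, $1-b_\Gamma$ is the log canonical threshold of $f^*\Gamma$ for $(X,\Delta)$ over the generic point of $\Gamma$. So $b_\Gamma$ is rational, is less than $1$, and vanishes unless $\Gamma\subset\Sigma$.

Put $B_Z=\sum b_\Gamma\Gamma$. By Siu's decomposition, $\psi=\phi_Z-\log|s_{B_Z}|^2$ is a psh weight on $M_Z=D_Z-K_Z-B_Z$.

Fix $z\in Z$. Choose coordinates centred at $z$ with $\Sigma\subset\Sigma_z=\{z_1\cdots z_k=0\}$, where $k=\dim Z$. Put $\Theta=(1-\delta)\Sigma_z-B_Z$. Since $f$ is equidimensional, all coefficients of $\Delta+f^*\Theta$ are less than $1$. Its support lies in $\Sigma_X+f^*(\Sigma_z-\Sigma)$, which is again a toroidal boundary. So this pair is sub-klt.

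By (13), $e^{-\psi}|z_1\cdots z_k|^{-2(1-\delta)}$ is integrable near $z$. This forces the Lelong number of $\psi$ at $z$ to be less than $k\delta$. Letting $\delta\to0$ shows that $(Z,B_Z,M_Z)$ is a triple. ∎

## 7. Proof of Theorem B

**Theorem 8.** *A pseudoeffective adjoint $D$ of a triple is numerically effective.*

We first deduce Theorem B. On a log resolution $\mu:X'\to X$, write
$$\mu^*\Theta_L=\sum\beta_j[Y_j]+\Theta_M,\qquad K_{X'/X}=\sum k_jY_j,$$
where $\Theta_M\in c_1(M)$ has zero Lelong numbers. Let $a_j$ be the generic Lelong number of $\mu^*\Theta_{K_X+L}$ along $Y_j$.

By Skoda's theorem and Hölder's inequality, $(\star)$ implies $(1+\varepsilon_0)(a_j-\beta_j)+k_j\ge-1$. Hence $b_j=\beta_j-k_j$ satisfies $b_j-a_j<1$. Choose rational numbers $c_j$ with
$$0\le c_j\le\min\{a_j,\max(b_j,0)\},\qquad b_j-c_j<1.$$
Put $B=\sum\max(b_j-c_j,0)Y_j$. The adjoint of $(X',B,M)$ is $\mu^*(K_X+L)-\sum c_jY_j$ plus an effective exceptional divisor, so it is pseudoeffective. Apply Theorem 8 and push forward.

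We now prove Theorem 8 by induction on $\dim X$, first for rationally connected manifolds and then in general.

### 7.1. Rationally connected manifolds

Here numerical and $\mathbb Q$-linear equivalence agree, and bases of fibrations are again rationally connected.

*Step 1: the threshold.* Let $\tau\in(0,1]$ be minimal with $K_X+\tau(B+M)$ pseudoeffective. Choose rational numbers $t_i\uparrow\tau$. An MMP for $K_X+t_i(B+M)$ ends in a Mori fibre space $X_i\to Z_i$ [BZ, Lemma 4.4]. For some $t_i'\in(t_i,\tau]$, the transform of $K_X+t_i'(B+M)$ is numerically trivial over $Z_i$.

By ACC for generalised log canonical thresholds [BZ, Theorem 1.5], these generalised pairs are log canonical for large $i$. Global ACC [BZ, Theorem 1.6], applied to the general fibres, gives $t_i'=\tau$ for some $i$. In particular, $\tau$ is rational.

Take a modification of $(X,\tau B,\tau M)$ that dominates $X_i$. The general fibre of $X_i\to Z_i$ is of Fano type. So the adjoint is $\mathbb Q$-linearly equivalent to a divisor $E$ whose horizontal part over $Z_i$ is exceptional over $X_i$. On a very general fibre, $E$ is pseudoeffective and exceptional, hence effective with $\kappa_\sigma=0$. By Lemma 1(a), $E^v$ is pseudoeffective.

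Lemma 7 and induction show that $K_X+\tau(B+M)$ is $\mathbb Q$-effective. Thus
$$D\sim_{\mathbb Q}G+(1-\tau)M,\qquad G\ge0.$$
We may assume that $\tau<1$.

*Step 2: twisted forms.* For divisible $m$, the Euler characteristic $\chi(K_X+mM)$ is a polynomial with value $\pm1$ at $0$. The multiplier ideal of $m\varphi_M$ is trivial. So the hard Lefschetz theorem [DPS] gives surjections
$$H^0(\Omega_X^{\dim X-i}(mM))\to H^i(K_X+mM).$$
Hence, for some $p$, we have $H^0(\Omega_X^p(mM))\ne0$ for infinitely many $m>0$.

Let $\mathcal E\subset\Omega_X^p$ be the saturated subsheaf generated by all these sections. Fix a generic basis of $\mathcal E$ among them. Exchanging one basis element for another section and taking determinants gives effective divisors
$$N_m\sim_{\mathbb Q}c_1(\mathcal E)+mM$$
for infinitely many $m>0$. Let $m_1<m_2$ be the two smallest such integers.

By Lemma 3, $G+N_{m_2}\preceq CD$ for some $C$. If $G+N_{m_2}$ is big, then so is $D$, and we are done. Otherwise, take a modification on which its Iitaka fibration $f:X\to Z$ is a morphism, adding the exceptional divisor $R$ to $G$. Then $\dim Z<\dim X$, and $G+N_{m_2}$ has $\kappa=0$ on very general fibres.

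Put $J=(N_{m_2}-N_{m_1})/(m_2-m_1)\sim_{\mathbb Q}M$. For $m>m_2$, the divisor $N_{m_2}$ is $\mathbb Q$-linearly equivalent to a strict convex combination of $N_{m_1}$ and $N_m$. Since $\kappa=0$ on the fibres, the horizontal parts are equal. Therefore
$$N_m^h=N_{m_1}^h+(m-m_1)J^h,\qquad N_m^v\sim_{\mathbb Q}N_{m_1}^v+(m-m_1)J^v.$$
Letting $m\to\infty$ shows that $J^h\ge0$ and that $J^v$ is pseudoeffective. Moreover, $J^h$ is supported in $N_{m_2}$. So $E=G+(1-\tau)J$ satisfies the hypotheses of Lemma 7, and induction completes this case.

### 7.2. Arbitrary manifolds

Let $X_0$ be the original manifold. After flattening and modification, its maximal rationally connected fibration is a morphism $h:X\to Y$ of manifolds, and every $h$-exceptional divisor is exceptional over $X_0$. The base $Y$ is not uniruled [GHS]. By [BDPP] and (GMM), $K_Y$ has a nonzero multivalued section $s_Y$.

Put $D'=D-h^*K_Y$. By §7.1 applied to the fibres, $\mathcal V=h_*\mathcal O(mD')$ is nonzero for some $m$. By (BP), $D'$ is pseudoeffective. By [PT] (see also [CP]), $\mathcal V$ has a singular Hermitian metric with semipositive curvature. In particular, $c_1(\mathcal V)$ is pseudoeffective.

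*Step 1: a second base.* Let $\mathcal Q$ be the quotient of $\Omega_X$ by the saturation of $h^*\Omega_Y$. That saturation has pseudoeffective determinant. So Lemma 3 gives $\mu_{\max}(\mathcal Q)\le C\,D\cdot\gamma$ for every movable class $\gamma$.

Filter $h^*\mathcal V/\text{torsion}$ by order of vanishing along the fibres of $h$. On the big open set where the corresponding foliation is regular, the graded pieces embed in the sheaves $\operatorname{Sym}^j\mathcal Q\otimes\mathcal O(mD')$. Taking degrees, and using $D'\preceq D$ and $h^*K_Y\preceq D$, we get
$$h^*\bigl(K_Y+c_1(\mathcal V)\bigr)\preceq C'D+R,\tag{14}$$
where $R\ge0$ is $h$-exceptional.

By Theorem A, $K_Y+c_1(\mathcal V)\equiv G\ge0$. Let $Y_1$ be a good minimal model of $(Y,\delta G)$, with Iitaka fibration $g:Y_1\to T$. By (14), on a resolution, a multiple of $D+R$ dominates the pullback of an ample divisor on $T$. If $D$ is big over $T$ on a modification, then $D+R$ is big, and hence so is $D$. We may therefore assume that $D$ is not big over $T$.

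*Step 2: flatness on the fibres of $g$.* Choose a big open set $Y^\circ\subset Y_1$ that is also an open subset of $Y$ on which $\mathcal V$ is locally free. Let $F$ be a very general fibre of $g$, and put $U=F\cap Y^\circ$.

The transforms of $K_Y$ and $c_1(\mathcal V)$ are pseudoeffective on $F$, and a positive combination of them is numerically trivial there. So both are numerically trivial on $F$. For almost every $F$, the determinant of the metric on $\mathcal V|_U$ therefore has zero curvature. By [CP, Theorem 5.2], $\mathcal V|_U$ is unitary flat.

Since $F$ is klt with $K_F\equiv0$, the monodromy group is virtually abelian [GGK, Theorems B and I]. Take a common eigenvector of a normal abelian subgroup of finite index, and multiply its translates by coset representatives. This gives a flat line subbundle of some $\operatorname{Sym}^a\mathcal V|_U$. Its image in $h_*\mathcal O(amD')$ is nonzero, because a product of nonzero sections is nonzero. Since $H_1(U,\mathbb Q)=H_1(F,\mathbb Q)$, a power of this line bundle comes from $\operatorname{Pic}^0(F)$.

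Such a line bundle and map consequently exist on the geometric generic fibre of $g$. Multiply their Galois conjugates. We obtain a divisor $\eta$ on $Y_1$, numerically trivial on $F$, and a map
$$\sigma:\mathcal O(\eta)\to\operatorname{Sym}^a\mathcal V$$
over the generic fibre of $Y^\circ\to T$, for a new $a$. Its image in $h_*\mathcal O(amD')$ is still nonzero.

On almost every $U$, the norm of $\sigma$ is psh. It is constant because $U$ is big in the compact normal variety $F$. So $\sigma$ is parallel, and it splits on $U$. Hence there is a nonzero map
$$\operatorname{Sym}^a\mathcal V\to\mathcal O(\eta+g^*A)$$
on $Y^\circ$, for some ample $A$. The positivity of $\mathcal V$ makes $\eta+g^*A$ pseudoeffective. By Lemma 1(a), $\eta$ is numerically equivalent to a vertical divisor.

After taking a power and discarding a vertical divisor, we may thus assume that $\eta\in\operatorname{Pic}^0(Y_1)=\operatorname{Pic}^0(Y)$. Replace $M$ by $M-\frac1{am}h^*\eta$, using the flat metric on $\eta$. This changes neither numerical classes nor curvature currents.

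*Step 3: descent.* The evaluation map of $\mathcal V$ induces a psh weight on $D'$ over the locally free locus. Add $h^*\log|s_Y|^2$. The resulting weight is psh on a big open subset of $X_0$, so it extends to a psh weight $\varphi_D$ on $D$.

The image of $\sigma$, multiplied by $s_Y^{am}$, defines a divisor $E\sim_{\mathbb Q}D$. Since $\sigma$ has constant norm on almost every $U$,
$$|s_E|^2e^{-\varphi_D}\ \text{ is bounded on almost every fibre over }T.\tag{15}$$
In particular, $E$ is effective over the generic point of $T$.

On a modification, let $f:X\to Z$ be the Iitaka fibration of $D$ over $T$, with $Z$ smooth. Then $\dim Z<\dim X$. With respect to $f$, we have $E^h\ge0$, and $E$ has $\kappa=0$ on very general fibres.

For each integer $k>0$, write
$$(k+1)D=K_X+(B+M+kD),$$
and give the bracket the weight $\log|s_B|^2+\varphi_M+k\varphi_D$. By (15), the hypothesis of (BP) holds. By (12), the resulting positive current in the class of $(k+1)D-f^*K_Z$ dominates $(k+1)[E^h]$. Thus $(k+1)E^v-f^*K_Z$ is pseudoeffective.

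Letting $k\to\infty$ shows that $E^v$ is pseudoeffective. Lemma 7 and induction complete the proof of Theorem 8. ∎

## References

* [AK] D. Abramovich, K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).
* [Am] F. Ambro, *The moduli b-divisor of an lc-trivial fibration*, Compos. Math. 141 (2005).
* [ACSS] F. Ambro, P. Cascini, V. Shokurov, C. Spicer, *Positivity of the moduli part*, arXiv:2111.00423.
* [AI] F. Ambro, A. Ito, *Successive minima of line bundles*, Adv. Math. 365 (2020).
* [Ba] F. Ballaÿ, *Lower bounds for Seshadri constants via successive minima of line bundles*, J. Algebraic Geom.
* [BP] B. Berndtsson, M. Păun, *Bergman kernels and subadjunction*, arXiv:1002.4145.
* [Bi] C. Birkar, *Geometry of polarised varieties*, Publ. Math. IHÉS 137 (2023).
* [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
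* [BZ] C. Birkar, D.-Q. Zhang, *Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs*, Publ. Math. IHÉS 123 (2016).
* [BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).
* [CaP] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019).
* [CP] J. Cao, M. Păun, *Kodaira dimension of algebraic fiber spaces over abelian varieties*, Invent. Math. 207 (2017).
* [CHLX] G. Chen, J. Han, J. Liu, L. Xie, *Minimal model program for algebraically integrable foliations and generalized pairs*, arXiv:2309.15823.
* [DPS] J.-P. Demailly, T. Peternell, M. Schneider, *Pseudo-effective line bundles on compact Kähler manifolds*, Internat. J. Math. 12 (2001).
* [EKL] L. Ein, O. Küchle, R. Lazarsfeld, *Local positivity of ample line bundles*, J. Differential Geom. 42 (1995).
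* [Fa] C. Favre, *Note on pull-back and Lelong number of currents*, Bull. Soc. Math. France 127 (1999).
* [FL] M. Fulger, V. Lozovanu, *Infinitesimal successive minima, partial jets and convex geometry*, preprint.
* [GHS] T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003).
* [GGK] D. Greb, H. Guenancia, S. Kebekus, *Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups*, Geom. Topol. 23 (2019).
* [GKP] D. Greb, S. Kebekus, T. Peternell, *Movable curves and semistable sheaves*, Int. Math. Res. Not. (2016).
* [HXi] C. Hacon, L. Xie, *On the Kähler MMP and the transcendental base-point-free theorem*, arXiv:2607.24986.
* [HXu] C. Hacon, C. Xu, *Existence of log canonical closures*, Invent. Math. 192 (2013).
* [HL] J. Han, W. Liu, *On numerical nonvanishing for generalized log canonical pairs*, Doc. Math. 25 (2020).
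* [HK] J.-M. Hwang, J. Keum, *Seshadri-exceptional foliations*, Math. Ann. 325 (2003).
* [Ka] Y. Kawamata, *Minimal models and the Kodaira dimension of algebraic fiber spaces*, J. Reine Angew. Math. 363 (1985).
* [LP] V. Lazić, T. Peternell, *On generalised abundance, I*, Publ. RIMS 56 (2020); *II*, arXiv:1809.02500.
* [Le] B. Lehmann, *Numerical triviality and pullbacks*, arXiv:1109.4382.
* [Mi] Y. Miyaoka, *Deformations of a morphism along a foliation and applications*, Proc. Sympos. Pure Math. 46 (1987).
* [OA1] OpenAI, *Log abundance in characteristic zero*, preprint, 24 September 2026. This and [OA2–OA4] are at github.com/openai/math.
* [OA2] OpenAI, *Minimal models and Mori fibre spaces for generalized log canonical Q-pairs*, preprint, 24 September 2026.
* [OA3] OpenAI, *Numerical semiampleness of nef adjoint divisors*, preprint, 3 October 2026.
* [OA4] OpenAI, *Anticanonical nonvanishing from smooth semipositivity* and *Invariant anticanonical indices and conversion of twisted differentials*, preprints, 26 September 2026.
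* [Pa] M. Păun, *Relative critical exponents, non-vanishing and metrics with minimal singularities*, arXiv:0807.3109.
* [PT] M. Păun, S. Takayama, *Positivity of twisted relative pluricanonical bundles and their direct images*, J. Algebraic Geom. 27 (2018).
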